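# A short proof that Leibniz bialgebras, matched pairs and Manin triples are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Tang proved that Leibniz bialgebras, matched pairs for the dual regular actions, and Manin triples of Leibniz algebras are equivalent. We give a short, self-contained proof. Pairing the Leibniz identity with the invariant form gives a four-linear form with three elementary symmetries. These reduce the Leibniz identity on the double to two scalar equations, which are exactly the two bialgebra axioms.

## 1. The theorem

Vector spaces are finite-dimensional over an arbitrary field. We write bilinear products by juxtaposition and put

$$a\circ b=ab+ba,\qquad J(a,b,c)=a(bc)-(ab)c-b(ac).$$

A product is *Leibniz* if $J=0$.

Let $\mathfrak g$ and its dual space $\mathfrak g^*$ be Leibniz algebras. In Sections 1–4, $x,y\in\mathfrak g$ and $\xi,\eta\in\mathfrak g^*$. Put $L_xy=xy=R_yx$, and let $\mathcal L_\xi,\mathcal R_\xi$ be the corresponding operators on $\mathfrak g^*$. For an endomorphism $M$, write $M^t$ for its transpose and $M^*=-M^t$.

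We regard $T\in\mathfrak g\otimes\mathfrak g$ as a bilinear form on $\mathfrak g^*$, so that $T(\xi,\cdot)$ and $T(\cdot,\xi)$ lie in $\mathfrak g$. Let $\tau$ be the flip. Define $\Delta,\Sigma:\mathfrak g\to\mathfrak g\otimes\mathfrak g$ by

$$\Delta x(\xi,\eta)=\langle\xi\eta,x\rangle,\qquad \Sigma=(1+\tau)\Delta .$$

**Bialgebras.** The pair $(\mathfrak g,\mathfrak g^*)$ is a *Leibniz bialgebra* if, for all $x,y$,

$$\tau(R_y\otimes1)\Delta x=(R_x\otimes 1)\Delta y,\tag{a}$$

$$\Delta(xy)=(1\otimes R_y-L_y\otimes1-R_y\otimes1)\Sigma x+(1\otimes L_x+L_x\otimes1)\Delta y.\tag{b}$$

**Matched pairs.** Let $A,B$ be Leibniz algebras with linear maps $l,r:A\to\operatorname{End}B$ and $l,r:B\to\operatorname{End}A$. Extend their products to $A\oplus B$ by

$$pu=l_pu+r_up,\qquad up=l_up+r_pu\qquad(p\in A,\ u\in B).\tag{1}$$

The data form a *matched pair* if this product is Leibniz [AM]. In [ST] this condition is written out in components. The appendix matches the two formulations.

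**Manin triples.** On $D=\mathfrak g\oplus\mathfrak g^*$ consider the nondegenerate skew-symmetric form

$$\omega(x+\xi,y+\eta)=\langle\xi,y\rangle-\langle\eta,x\rangle .$$

Both summands are isotropic. Call a product on $D$, Leibniz or not, *invariant* if

$$\omega(ab,c)=\omega(a,b\circ c)\qquad(a,b,c\in D).\tag{2}$$

By skew-symmetry and a renaming of variables, this is the condition $\omega(a,bc)=\omega(a\circ c,b)$ of [ST]. The triple $(D,\mathfrak g,\mathfrak g^*)$ is a *Manin triple* if the two given products extend to an invariant Leibniz product on $D$.

**Theorem** (Sheng–Tang [ST, Theorem 2.14]). *The following are equivalent.*

*(i) $(\mathfrak g,\mathfrak g^*)$ is a Leibniz bialgebra.*

*(ii) $\big(\mathfrak g,\mathfrak g^*;(L^*,-L^*-R^*),(\mathcal L^*,-\mathcal L^*-\mathcal R^*)\big)$ is a matched pair.*

*(iii) $(D,\mathfrak g,\mathfrak g^*)$ is a Manin triple for the form $\omega$.*

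## 2. Previous work and what is new

The only complete proof of this statement that I know is the original one in [ST], where the field is algebraically closed of characteristic zero. It first proves a lemma on dual representations, and checks invariance by expanding both sides in six variables. It then converts three of the six matched-pair compatibility conditions into tensor identities and shows by a further tensor computation that one is redundant. Finally it treats the other three conditions, leaving two of them to the reader. Analogues for Hom-Leibniz and Leibniz conformal algebras [H, C] also pass through matched pairs.

There is also a conceptual background. Chapoton [Ch] showed that the Leibniz operad is anticyclic, which is the source of (2). Uchino [U1, U2] studied Leibniz products on $\mathfrak g\oplus\mathfrak g^*$ by symplectic methods. In [U2] he describes them by an equation $\{\theta,\theta\}=0$ in a graded Lie algebra of anticyclic cochains.

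The four-term symmetrizer in Lemma 1 appears in [U2], and the symmetries in Lemma 2 are an elementary instance of anticyclicity. The model for the argument is the familiar treatment of Drinfeld's double of a Lie bialgebra [D], in which the Jacobiator paired with the invariant form is an alternating four-form.

What is new is the proof, and in particular the reduction in Proposition 3.

- One observation, Lemma 2, handles all the representation axioms and all the redundancies among the compatibility conditions. No lemma on dual representations is needed.
- Invariance holds by construction.
- Tensors enter the Leibniz identity only in the last step, through four pairings. These give (a) and (b) exactly as stated, with no rewriting of one by means of the other.

The proof uses only linear algebra. It needs no operads, cochain complexes or graded brackets, and it quotes no result.

## 3. Proof

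### Step 1. The double

The right side of (2) is symmetric in $b,c$. Hence an invariant product satisfies

$$\omega(ab,c)=\omega(ac,b).\tag{3}$$

Given (3), condition (2) says that the cyclic sum $\omega(ab,c)+\omega(bc,a)+\omega(ca,b)$ vanishes.

**Lemma 1.** *The products of $\mathfrak g$ and $\mathfrak g^*$ have exactly one invariant extension to $D$. It is given by*

$$x\xi=\Sigma x(\xi,\cdot)-L_x^t\xi,\qquad \xi x=-\Delta x(\xi,\cdot)+(L_x+R_x)^t\xi,\tag{4}$$

*which is the product (1) for the actions in (ii).*

*Proof.* Let $a\bullet b$ be the extension whose mixed products are zero, and put $m(a,b,c)=\omega(a\bullet b,c)$. Define a new product by

$$\omega(ab,c)=m(a,b,c)+m(a,c,b)-m(b,c,a)-m(c,b,a).$$

The right side is symmetric in $b,c$ and has cyclic sum zero, so this product is invariant. If $a,b$ lie in the same summand, then so do $a\bullet c$, $b\bullet c$ and $c\bullet b$. The last three terms then vanish by isotropy, and $ab=a\bullet b$. This proves existence.

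For any invariant extension, (2) and (3) give

$$\begin{aligned}\omega(x\xi,y)&=\omega(xy,\xi),&\qquad \omega(x\xi,\eta)&=\omega(x,\xi\circ\eta),\\ \omega(\xi x,y)&=\omega(\xi,x\circ y),&\omega(\xi x,\eta)&=\omega(\xi\eta,x).\end{aligned}$$

These four equations are (4). The last assertion holds because $\mathcal L^*_\xi x=-\Delta x(\xi,\cdot)$ and $\mathcal R^*_\xi x=-\Delta x(\cdot,\xi)$. ∎

From now on $D$ carries this product. By Lemma 1, **each of (ii) and (iii) says that $D$ is Leibniz.** It remains to show that (i) says the same.

### Step 2. A four-linear form

Put $F(a,b,c,d)=\omega(J(a,b,c),d)$, so that $D$ is Leibniz if and only if $F=0$. Apply (3) to the first and last terms of $J$, and (2) to the middle one. This gives

$$F(a,b,c,d)=\omega(ad,bc)+\omega(ac,bd)-\omega(ab,c\circ d).\tag{5}$$

Three identities can be read off from (5):

$$F(a,b,c,d)=F(a,b,d,c),\tag{6}$$

$$F(a,b,c,d)+F(a,c,d,b)+F(a,d,b,c)=0,\tag{7}$$

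$$F(a,b,c,d)+F(b,a,c,d)=-\omega(a\circ b,c\circ d).\tag{8}$$

Identity (6) is immediate. In (7), the terms with first argument $ab$ add up to $\omega(ab,-c\circ d+cd+dc)=0$, and the others are cyclic images of these. In (8), the first two terms of (5) change sign when $a$ and $b$ are exchanged.

**Lemma 2.** *Take four vectors in $D$ and mark one. If $F$ vanishes on every ordering with the marked vector last, then it vanishes on every ordering.*

*Proof.* Call the marked vector $d$, and let $a,b,c$ be the others in any order. By (6), $F$ vanishes when $d$ is third. By (7), it then vanishes when $d$ is second. The right side of (8) changes sign when the pairs $(a,b)$ and $(c,d)$ are exchanged, so

$$F(d,c,a,b)=-F(c,d,a,b)-F(a,b,c,d)-F(b,a,c,d)=0.\qquad∎$$

### Step 3. Reduction to two equations

**Proposition 3.** *$D$ is Leibniz if and only if, for all $x,y,\xi,\eta$,*

$$\text{(A)}\quad\omega(x\circ\xi,y\circ\eta)=0,\qquad\qquad\text{(B)}\quad F(x,\xi,\eta,y)=0.$$

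*Proof.* If $F=0$, then (B) holds, and (A) follows from (8).

Conversely, assume (A) and (B). By multilinearity it suffices to consider four vectors, each lying in $\mathfrak g$ or in $\mathfrak g^*$. If three of them lie in the same summand, mark the fourth. Since $J$ vanishes on that summand, Lemma 2 applies.

Otherwise the vectors are $x,y,\xi,\eta$, and we mark $y$. Up to exchanging the names $\xi$ and $\eta$, there are three orderings with $y$ last:

$$\begin{aligned}
F(x,\xi,\eta,y)&=0&&\text{by (B)},\\
F(\xi,x,\eta,y)&=-F(x,\xi,\eta,y)-\omega(x\circ\xi,y\circ\eta)=0&&\text{by (8), (A), (B)},\\
F(\xi,\eta,x,y)&=-F(\xi,x,\eta,y)-F(\xi,y,\eta,x)=0&&\text{by (7), (6)}.
\end{aligned}$$

The last equality uses the second line, which holds for all $x,y$. So Lemma 2 applies again. ∎

### Step 4. The two equations are (a) and (b)

Adding the two formulas in (4) gives $x\circ\xi=\Delta x(\cdot,\xi)+R_x^t\xi$. For $M\in\operatorname{End}\mathfrak g$ and $T\in\mathfrak g\otimes\mathfrak g$ we have

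$$\langle M^t\xi,T(\cdot,\eta)\rangle=\big[(M\otimes1)T\big](\xi,\eta),\qquad \langle M^t\eta,T(\xi,\cdot)\rangle=\big[(1\otimes M)T\big](\xi,\eta).$$

Substitute (4) into the definition of $\omega$, noting that $\Sigma x$ is symmetric:

$$\begin{aligned}
\omega(x\circ\xi,y\circ\eta)&=\big[(R_x\otimes1)\Delta y-\tau(R_y\otimes1)\Delta x\big](\xi,\eta),\\[4pt]
\omega(xy,\xi\eta)&=\big[-\Delta(xy)\big](\xi,\eta),\\
\omega(x\eta,\xi y)&=\big[(1\otimes L_x)\Delta y-((L_y+R_y)\otimes1)\Sigma x\big](\xi,\eta),\\
-\omega(x\xi,y\circ\eta)&=\big[(L_x\otimes1)\Delta y+(1\otimes R_y)\Sigma x\big](\xi,\eta).
\end{aligned}$$

The first line shows that (A) is (a). By (5), the left sides of the other three lines add up to $F(x,\xi,\eta,y)$. Their right sides add up to the right side of (b) minus its left side, evaluated at $(\xi,\eta)$. Hence (B) is (b).

By Proposition 3, condition (i) holds if and only if $D$ is Leibniz. This proves the theorem. ∎

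## 4. Two consequences

**The meaning of axiom (b).** *Axiom (b) holds if and only if left multiplication by every $x\in\mathfrak g$ is a derivation of $D$.*

Indeed, the derivation property says that $F(x,\cdot,\cdot,\cdot)=0$, which contains (B). Conversely, the values of $F$ with three arguments in one summand always vanish, by Lemma 2. The remaining values with first argument in $\mathfrak g$ are $F(x,\xi,\eta,y)$, $F(x,\xi,y,\eta)$ and $F(x,y,\xi,\eta)$. These vanish by (B), (6) and (7) in turn.

**Triangular bialgebras** [ST, Section 4]. Let $K:\mathfrak g^*\to\mathfrak g$ be linear, and put

$$\xi\cdot_K\eta=L^*_{K\xi}\eta-(L^*_{K\eta}+R^*_{K\eta})\xi .$$

*Suppose that $\langle\xi,K\eta\rangle=\langle\eta,K\xi\rangle$ and $(K\xi)(K\eta)=K(\xi\cdot_K\eta)$ for all $\xi,\eta$. Then $\cdot_K$ is Leibniz, and $(\mathfrak g,(\mathfrak g^*,\cdot_K))$ is a Leibniz bialgebra.*

We follow the argument of [ST], without its twisting formalism. Give $\mathfrak g^*$ the zero product. Then (a) and (b) hold trivially, so the double $D_0$ is Leibniz. The bijection $\varphi(x+\xi)=x+K\xi+\xi$ fixes $\mathfrak g$ pointwise, and it preserves $\omega$ because $K$ is symmetric. By (4), in $D_0$ we have

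$$\varphi(\xi)\varphi(\eta)=(K\xi)(K\eta)+\xi\cdot_K\eta=\varphi(\xi\cdot_K\eta).$$

Pulling back the product of $D_0$ along $\varphi$ therefore gives an invariant Leibniz product extending both the product of $\mathfrak g$ and $\cdot_K$. Now apply (iii) ⇒ (i).

## Appendix. The matched-pair axioms in components

In [ST] a matched pair is defined by the following identities for $p,q\in A$ and $u\in B$, together with those obtained by exchanging $A$ and $B$. The left column is the definition of a representation.

$$\begin{aligned}
l_{pq}&=l_pl_q-l_ql_p,&\quad r_u(pq)&=p(r_uq)-q(r_up)+r_{l_qu}\,p-r_{l_pu}\,q,\\
r_{pq}&=l_pr_q-r_ql_p,& l_u(pq)&=(l_up)q+p(l_uq)+l_{r_pu}\,q+r_{r_qu}\,p,\\
0&=r_q(l_p+r_p),& 0&=(l_up+r_up)q+l_{l_pu+r_pu}\,q .
\end{aligned}$$

Since $J(p,u,q)+J(u,p,q)=-(p\circ u)q$, the product (1) is Leibniz if and only if

$$J(p,q,u)=0,\qquad J(u,p,q)=0,\qquad (p\circ u)q=0,$$

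and the same holds with $A$ and $B$ exchanged.

By (1), the $B$- and $A$-components of these three equations are the left and right entries of the three rows above, with one exception. The $B$-component of the second equation reads $r_{pq}=l_pr_q+r_qr_p$, which is equivalent to the listed identity in the presence of $r_q(l_p+r_p)=0$. So the two definitions agree.
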